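# Resonance-free samples and the averaged inverse participation ratio of many-body quantum dots

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum dots with $n$ interacting spins or orbitals are commonly approximated by random regular graphs (RRG) of the same connectivity $m$. This approximation gives an ergodic averaged inverse participation ratio, $P_2=N^{-1+o(1)}$, up to a disorder $W_c\sim m\ln m$, where $N$ is the Hilbert-space dimension. A dot, however, has only $n$ random energies, and samples without any first-order resonance in Fock space are not very rare. For spin and fermionic dots with $C_0m\le W\le mn$, we prove that such samples have a weight of at least $\frac12\exp(-C_0nm/W)$. We also prove that a unitary close to the identity reduces their Anderson parameter from $(m/W)\ln m$ to $1/n$, up to logarithms. The localization criterion behind the RRG estimate of $W_c$, which we assume and do not prove, then gives $P_2\ge c\exp(-C_0nm/W)$. The averaged fractal dimension thus tends to zero, rather than one, throughout the pre-critical regime. For Gaussian random energies we prove, without any assumption, that the RRG jump of this dimension cannot occur.

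## I. INTRODUCTION

### A. Fock-space localization and random regular graphs

An interacting disordered system can be viewed as a particle hopping between many-body basis states. In a quantum dot all $n$ spins or orbitals interact, so the resulting graph has a large connectivity $m$ and invites a comparison with a tree [1].

Herre, Karcher, Tikhonov, and Mirlin [2] solved the RRG model at large $m$ and built from it an RRG-like approximation for dots. Their main observable is the averaged inverse participation ratio (IPR) $P_2$. A golden-rule regime at $W\ll m$ is followed by pre-critical and critical regimes, which end at $W_c\sim m\ln m$. At any fixed $W/W_c<1$ the product $NP_2$ is bounded by a power of $n$, while $P_2\simeq1$ above $W_c$. For $D_2=-\ln P_2/\ln N$ this means

$$D_2\to1\quad(W/W_c<1),\qquad D_2\to0\quad(W/W_c>1).\tag{1}$$

Exact diagonalization of the spin dot in Ref. [2] agreed with the approximation for $W<m$. For $W>m$ it gave a larger IPR, and the discrepancy grew with $n$. Its asymptotic size was left open, as was the question whether dots share the critical behavior of RRG.

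### B. Goals and structure of the paper

Our goal is to estimate this discrepancy at large $n$. We arrive at

$$P_2\ge c\,\exp(-C_0\,nm/W),\qquad C_0m\le W\le mn,\tag{2}$$

with constants $c,C_0>0$. In the pre-critical regime, $m\ll W\ll W_c$, this exceeds the RRG-like result by a factor $N^{1-o(1)}$.

The results have different status. Theorem 1, which reduces the problem to an ensemble lying deep inside the RRG localized region, is proved. The step from Theorem 1 to Eq. (2) assumes that the standard localization criterion holds for this ensemble, so Eq. (2) is conditional. Theorem 2, which excludes Eq. (1) for Gaussian random energies, is proved.

Section II defines the models and reviews earlier work, and Sec. III introduces the observables. Theorem 1 is stated and proved in Sec. IV. Section V compares the outcome with the RRG-like approximation and contains Theorem 2. Section VI summarizes.

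## II. QUANTUM-DOT MODELS AND EARLIER RESULTS

### A. Models

We use the two Hamiltonians of Ref. [2],

$$H=\sum_i\varepsilon_iS_i^z+\sum_{ij\alpha\beta}V_{ij}^{\alpha\beta}\big(S_i^\alpha S_j^\beta+\text{h.c.}\big),\tag{3}$$

$$H=\sum_i\varepsilon_ic_i^\dagger c_i+\sum_{ijkl}V_{ijkl}\big(c_i^\dagger c_j^\dagger c_kc_l+\text{h.c.}\big).\tag{4}$$

The fields $\varepsilon_i$ are independent and uniform on $[-W,W]$, and the couplings $V$ are independent standard Gaussians. The spin dot has $N=2^n$ and $m=\binom n2$. The fermionic dot is half filled, with $N=\binom n{n/2}$ and $m=\binom{n/2}{2}^2$. Thus $m$ is of order $n^q$, with $q=2$ and $q=4$, respectively.

We label basis states by $x\in\{0,1\}^n$ and denote the occupation of site $i$ by $\hat x_i$. Up to a constant, both Hamiltonians read $H=D+T$, with

$$D=\sum_i(\varepsilon_i+h_i)\hat x_i+\sum_{i<j}J_{ij}\hat x_i\hat x_j,\qquad T=\sum_\xi O_\xi\,a_\xi(\hat x).\tag{5}$$

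The coefficients $h_i$ and $J_{ij}$ come from the interaction. A *pattern* $\xi\in\{0,\pm1\}^n$ is a change of occupations, and $O_\xi$ is the product of raising and lowering operators that performs it. We write $i\in\xi$ if $\xi_i\ne0$. There are two kinds of patterns.

- *Direct* patterns change $q$ sites and have a constant amplitude $a_\xi$. We give them the weight $w_\xi=1$.
- *Assisted* patterns change $q/2$ sites and have $a_\xi=a_{\xi0}+\sum_{k\notin\xi}a_{\xi k}\hat x_k$. We give them the weight $w_\xi=n$.

Counting patterns gives

$$\sum_\xi w_\xi\le Cm,\qquad\sum_{\xi\ni i}w_\xi\le Cm/n.\tag{6}$$

### B. Earlier work

Gornyi *et al.* [3] argued that $W_c\sim m\ln^\mu m$ with $\mu\le1$. Scoquart, Gornyi, and Mirlin [4,5] later analyzed the position and width of the transition in single-spin-flip dots and found evidence for a direct transition from ergodicity to localization.

Two of our ingredients are known. Destructive interference between different orderings of independent processes was studied in Refs. [3,6,7]. A resonance-free event of exponentially small probability was used by De Roeck *et al.* [8] to prove subdiffusion in disordered chains; see also Ref. [9]. The new observation is that in a dot with $W\gg m$, removing all first-order resonances costs only $e^{-o(n)}$, which is negligible against the gain of a factor $N$ in the IPR. We are not aware of an earlier bound of the form (2).

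## III. OBSERVABLES

As in Ref. [2], $P_2$ is the average of $\sum_x|\psi(x)|^4$ over disorder and over the central tenth of the eigenstates.

To measure the distance from the transition, we assign to a Hamiltonian $X$ the Anderson parameter

$$\lambda_x(X)=\sum_{y\ne x}\frac{|X_{yx}|}{\max\{|D_y-D_x|,\,n^{-A}\}}.\tag{7}$$

The denominators contain the unperturbed energies, as usual in a locator expansion. The cutoff $n^{-A}$, with a fixed integer $A\ge0$, regularizes the logarithmic divergence.

For $X=H$ and $A=0$, the average of Eq. (7) is $2m\langle|a|\rangle\gamma(0)\ln W$ to leading order, where $\gamma$ is the distribution of $D_y-D_x$. The equation for $W_c$ in Ref. [2], which generalizes that of Ref. [10], is then $\lambda=1/2$. The RRG upper bound on $W_c$ amounts to the criterion that a smaller $\lambda$ implies localization.

Below, $f\lesssim g$ means $f\le C(\ln n)^Cg$, where $C$ may depend on $A$ but not on $n$ or $W$.

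## IV. RESONANCE-FREE SAMPLES

### A. Estimates and main statement

We begin with estimates that explain the result. Put $K=m/W$. The detunings $\Delta_\xi=\xi\cdot\varepsilon$ of direct patterns have a density of order $K$ near zero, so a gap $|\Delta_\xi|\ge\Lambda$ has probability $e^{-O(K\Lambda)}$. The interaction shifts a detuning by at most $O(n)$. A gap $\Lambda\sim n$ therefore removes first-order resonances from all $N$ configurations at once, at a cost $e^{-O(Kn)}$. Nothing comparable happens on RRG, where the $N$ energies are independent.

The gap alone leaves $\lambda\sim K\ln(W/\Lambda)$, which need not be small. Consider, however, two disjoint processes with energy changes $\delta_1,\delta_2$ and mutual interaction $J_{12}$. On shell, $\delta_1+\delta_2+J_{12}=0$, and the two orderings add up to

$$-a_1a_2\Big(\frac1{\delta_1}+\frac1{\delta_2}\Big)=\frac{a_1a_2J_{12}}{\delta_1\delta_2}.$$

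These processes contribute only $K\ln n\sum_\xi\Delta_\xi^{-2}\sim K^2\ln n/\Lambda$ to the Anderson parameter. Overlapping processes do not cancel, but they are a fraction $1/n$ of all pairs. The following theorem makes this precise to all orders.

**Theorem 1.** *There is a constant $C_0$ with the following property. Let $C_0m\le W\le mn$, let $n$ be large, and let $P$ be the physical distribution of samples of either dot. Then there is a probability distribution $Q$ such that:*

*(i) $Q\le2e^{C_0nm/W}P$.*

*(ii) In every $Q$-sample, $|D_y-D_x|\ge n$ whenever $T_{yx}\neq0$.*

*(iii) For each fixed $A$, with $Q$-probability tending to one, there is an anti-Hermitian $S$ satisfying*

$$\max_x\big\|(e^S-1)|x\rangle\big\|^2\lesssim\frac1n,\qquad\frac1N\sum_x\lambda_x\big(e^SHe^{-S}\big)\lesssim\frac1n.\tag{8}$$

The proof occupies Secs. IV B–IV E.

### B. The ensemble

We first condition the couplings. With probability tending to one, all $|J_{ij}|$, all $|a_{\xi k}|$ with $k\ge1$, and all direct amplitudes are at most $\ln n$. Moreover, for a suitable constant $B\ge1$,

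$$|h_i|+\sum_j|J_{ij}|\le Bn,\qquad|a_{\xi0}|+\sum_k|a_{\xi k}|\le Bn.$$

Both statements follow from Gaussian tail bounds and a union bound over polynomially many quantities. Conditioning on them accounts for the factor 2 in (i). From now on the couplings are fixed.

For $y=x+\xi$ we have

$$D_y-D_x=\Delta_\xi+b_\xi(x),\qquad b_\xi(x)=b_{\xi0}+\sum_{k\notin\xi}b_{\xi k}x_k,$$

where $|b_{\xi k}|\le q\ln n$ and $|b_{\xi0}|+\sum_k|b_{\xi k}|\le qBn$. We require

$$|\Delta_\xi|\ge\Lambda w_\xi\quad\text{for all }\xi,\qquad\Lambda=2eqBn.\tag{9}$$

This implies (ii).

To impose Eq. (9), draw $\varepsilon_1,\dots,\varepsilon_n$ in turn. Take $\varepsilon_j$ uniformly from the values that satisfy Eq. (9) for all patterns whose last site is $j$. Each such pattern forbids an interval of length $2\Lambda w_\xi$. By Eq. (6), the forbidden fraction of $[-W,W]$ is at most

$$p=\frac{C_0m}{2W}\le\frac12,$$

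which defines $C_0$. The resulting distribution has density at most $(1-p)^{-n}\le e^{2pn}$ relative to that of independent fields. This proves (i).

Each conditional density in this construction is at most $1/W$. Successive conditioning shows that any $s$ of the fields have a joint density at most $W^{-s}$.

Let $\zeta_1,\dots,\zeta_r\in\{0,\pm1\}^n$ be a bounded number of linearly independent vectors, each with a bounded number of nonzero entries. Then, for arbitrary constants $u_j$,

$$\Big\langle\prod_{j=1}^r\frac1{\max\{|\zeta_j\cdot\varepsilon+u_j|,\,n^{-A}\}}\Big\rangle_Q\lesssim W^{-r}.\tag{10}$$

To see this, replace $r$ of the fields by the variables $\zeta_j\cdot\varepsilon$. The fields can be chosen so that the Jacobian is a nonzero integer, and each of the $r$ integrals gives a logarithm.

Define $\theta_\xi=w_\xi/|\Delta_\xi|$. Equations (6), (9), and (10) give

$$\theta_\xi\le\frac1n,\qquad\langle\theta_\xi\rangle_Q\lesssim\frac{w_\xi}W,\qquad\Big\langle\sum_\xi\theta_\xi\Big\rangle_Q\lesssim1.\tag{11}$$

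### C. The unitary transformation

We take the Schrieffer–Wolff generator

$$S=\sum_\xi O_\xi\,\frac{a_\xi(\hat x)}{\Delta_\xi+b_\xi(\hat x)},$$

that is, $S_{yx}=T_{yx}/(D_y-D_x)$. It is anti-Hermitian and obeys $[S,D]=-T$. Hence

$$H'=e^SHe^{-S}=D+\sum_{k\ge1}\frac k{(k+1)!}\,\mathrm{ad}_S^kT,\tag{12}$$

where $\mathrm{ad}_SX=[S,X]$. For every $x$,

$$\big\|(e^S-1)|x\rangle\big\|^2\le\big\|S|x\rangle\big\|^2\lesssim\sum_\xi\theta_\xi^2\le\frac1n\sum_\xi\theta_\xi.$$

Equation (11) and Markov's inequality give the first bound in Eq. (8).

Next, expand $S$ and $T$ in monomials $O_\xi\prod_{k\in M}\hat x_k$, with coefficients $s_{\xi M}$ and $t_{\xi M}$. The set $M$ is disjoint from $\xi$, and we call its elements spectators. For any set $I$ consisting of a bounded number of sites,

$$\sum_{M\supseteq I}|s_{\xi M}|e^{|M|}\lesssim\frac{\theta_\xi}{n^{|I|}},\qquad\sum_{M\supseteq I}|t_{\xi M}|e^{|M|}\lesssim\frac{w_\xi}{n^{|I|}}.\tag{13}$$

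The second inequality follows directly from the bounds on $a_\xi$. For the first, let $\bar a(z)$ and $\bar b(z)$ be $a_\xi$ and $b_\xi$ with all coefficients replaced by their moduli. The power series of

$$F(z)=\frac{\bar a(z)}{|\Delta_\xi|-\bar b(z)}$$

majorizes the expansion of $a_\xi/(\Delta_\xi+b_\xi)$. It converges at $z=(e,\dots,e)$, because there $\bar b\le\Lambda/2$. The monomials containing all $z_k$ with $k\in I$ sum to at most $e^{|I|}\big(\prod_{k\in I}\partial_k\big)F$ at this point. Each derivative gains a factor $\lesssim1/n$, since $\partial_k\bar a\lesssim w_\xi/n$ and $\partial_k\bar b/|\Delta_\xi|\lesssim1/n$. This proves Eq. (13).

Let $X$ denote the support of a monomial, including its spectators, and define

$$L=\max_i\sum_{(\xi,M):\,i\in X}|s_{\xi M}|e^{|X|}.$$

By Eq. (13),

$$L\lesssim\max_iL_i+\frac1n\sum_\xi\theta_\xi,\qquad L_i=\sum_{\xi\ni i}\theta_\xi.$$

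Two patterns are linearly independent unless they agree up to a sign. Therefore

$$\langle L_i^2\rangle_Q\lesssim\Big(\sum_{\xi\ni i}\frac{w_\xi}W\Big)^2+\frac1n\sum_{\xi\ni i}\frac{w_\xi}W\lesssim\frac1{n^2}.$$

Summing over $i$ and applying Markov's inequality gives $\max_iL_i\le n^{-2/5}$ with probability tending to one. Consequently, with probability tending to one,

$$L\le n^{-1/3}.\tag{14}$$

### D. High orders

We bound the tail of Eq. (12) by the standard method of exponentially weighted norms [11]. A nested commutator of monomials with supports $X_0,\dots,X_k$ vanishes unless each $X_j$ meets $U_{j-1}=X_0\cup\dots\cup X_{j-1}$. Here $X_0$ belongs to $T$ and the other supports belong to $S$.

Let $Z_j(\kappa)$ be the sum, over such sequences up to step $j$, of the product of the moduli of their coefficients times $e^{\kappa|U_j|}$. For $0\le\kappa'<\kappa\le1$, adding one monomial multiplies a term of $Z_j(\kappa')$ by at most $L|U_j|$. Since $ue^{-(\kappa-\kappa')u}\le1/[e(\kappa-\kappa')]$,

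$$Z_{j+1}(\kappa')\le\frac{L}{e(\kappa-\kappa')}\,Z_j(\kappa).$$

Taking $k$ steps of size $1/k$ gives $Z_k(0)\le k!\,L^kZ_0(1)$, and $Z_0(1)\lesssim m$. Each product of monomials maps a basis state to zero or to a basis state, up to a sign. Hence

$$\frac1{k!}\sum_y\big|(\mathrm{ad}_S^kT)_{yx}\big|\lesssim m\,(2L)^k,$$

uniformly in $k$ and $x$. By Eq. (14), the orders $k>k_0=3(A+q+1)$ together contribute $\lesssim1/n$ to $\lambda_x(H')$, even if every denominator in Eq. (7) is replaced by the cutoff.

### E. Low orders

Fix $1\le k\le k_0$ and collect all terms of $\mathrm{ad}_S^kT$ with given patterns $\xi_0,\dots,\xi_k$, where $\xi_0$ belongs to $T$. They connect $x$ to $x+\zeta$, with $\zeta=\sum_j\xi_j$. Only nonzero $\zeta\in\{0,\pm1\}^n$ enter Eq. (7).

**Size of a term.** Call an index $j\ge1$ *detached* if $\xi_j$ shares no site with the earlier patterns. Put $c_j=1/n$ for detached $j$ and $c_j=1$ otherwise.

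For detached $j$, the commutator vanishes unless a site of $\xi_j$ is a spectator of an earlier monomial, or a site of an earlier pattern is a spectator of monomial $j$. Mark one such pair (monomial, site) for each detached $j$. There are $O(1)$ ways to do so.

The marks are distinct. Indeed, the mark of $j$ involves a monomial of index at most $j$ and a site of $\xi_0,\dots,\xi_j$. The mark of a later detached index violates one of these two conditions. By Eq. (13), the matrix element is therefore

$$\lesssim w_{\xi_0}\prod_{j=1}^kc_j\theta_{\xi_j}.\tag{15}$$

**Average over fields.** The denominator in Eq. (7) contains $\zeta\cdot\varepsilon+u$, where $u$ does not depend on the fields. Let $R$ be the set of $j\ge1$ for which $\xi_j$ has a site absent from all earlier patterns. The vectors $\xi_0$ and $\xi_j$, $j\in R$, are linearly independent. Let $\mathcal V$ be the span of the $\xi_j$ with $j\in R$.

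Suppose first that $\zeta\notin\mathcal V$. Apply Eq. (10) to $\zeta$ and to the $\xi_j$ with $j\in R$, and bound the remaining $\theta_{\xi_j}$ by $1/n$. The average contribution to $\lambda_x$ is

$$\lesssim\frac{w_{\xi_0}}W\,\prod_{j\in R}\frac{c_jw_{\xi_j}}W\;n^{-(k-|R|)}.\tag{16}$$

Now suppose that $\zeta\in\mathcal V$. Choose $j''\in R$ such that $\xi_{j''}$ has a nonzero coefficient in $\zeta$. Since $\xi_0=\zeta-\sum_{j\ge1}\xi_j$ lies outside $\mathcal V$, some $\xi_{j'}$ with $j'\ge1$ and $j'\notin R$ also lies outside $\mathcal V$. In particular, $k\ge2$.

The vectors $\zeta$, $\xi_{j'}$, and $\xi_j$ with $j\in R\setminus\{j''\}$ are independent. Apply Eq. (10) to them and bound all other $\theta_{\xi_j}$ by $1/n$. The result is Eq. (16) multiplied by $w_{\xi_{j'}}/w_{\xi_{j''}}\le n$.

**Sum over patterns.** For a given $R$, we sum Eq. (16) using Eq. (6).

- The sum over $\xi_0$ gives $O(m/W)=O(1)$.
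- Each $j\in R$ gives $O(1/n)$. Either $\xi_j$ contains one of $O(1)$ given sites, or it carries the factor $c_j=1/n$.
- Each $j\notin R$ has $O(1)$ possible patterns and carries a factor $1/n$.

Order $k$ thus contributes $\lesssim n^{-k}$ in the first case. It contributes $\lesssim n^{1-k}$ in the second case, which occurs only for $k\ge2$.

For every $x$, the average contribution of all orders $k\le k_0$ is therefore $\lesssim1/n$. Averaging over $x$, applying Markov's inequality, and adding the tail from Sec. IV D proves the second bound in Eq. (8). This completes the proof of Theorem 1. ∎

## V. COMPARISON WITH THE RRG-LIKE APPROXIMATION

### A. Pre-critical regime

Let $P_2^Q$ and $D_2^Q$ refer to the ensemble $Q$. Since the IPR is nonnegative, property (i) gives the exact bounds

$$P_2\ge\tfrac12e^{-C_0nm/W}P_2^Q,\qquad D_2\le D_2^Q+\frac{2C_0m}W+o(1).\tag{17}$$

Hence Eq. (1) can hold at a disorder $m\ll W<W_c$ only if $D_2^Q\to1$. By Theorem 1, this would require full ergodicity of a Hamiltonian whose Anderson parameter is below the RRG threshold by a factor $n^{1-o(1)}$.

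We now make our only assumption: *the criterion of Sec. III applies to $H'$ in the ensemble $Q$*. That is, with probability tending to one, most eigenstates $\psi'$ of $H'$ have overlap $1-o(1)$ with a basis state. The eigenstates of $H$ are $\psi=e^{-S}\psi'$, and

$$|\langle x|\psi\rangle|\ge|\langle x|\psi'\rangle|-\big\|(e^S-1)|x\rangle\big\|.$$

Equation (8) then gives $P_2^Q\to1$, and Eq. (17) becomes Eq. (2). Much less would suffice to contradict Eq. (1), namely any bound $D_2^Q\le1-\delta$ with fixed $\delta>0$.

The assumption is the same principle that underlies the upper bound on $W_c$ in Ref. [2]. Here it is applied, with a power-law margin, to a Hamiltonian that also contains small multi-site terms. A criterion based on averages could fail through atypical configurations in which the interaction tunes large matrix elements into resonance. Property (ii) excludes this for all first-order processes. We have not proved that higher-order resonances are harmless at all distances.

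Under the assumption, Eq. (2) has three consequences.

1. The ergodic scaling of the averaged IPR ends at $W=O(m)$, at least a factor of order $\ln m$ below the RRG transition. For $W/m\to\infty$ one has $D_2\to0$.

2. At a fixed ratio $W/W_c<1$, one has $P_2\ge\exp[-O(n/\ln n)]$, whereas the RRG-like approximation gives $2^{-n}$ times a power of $n$. The discrepancy has the sign seen numerically in Ref. [2], and it grows with $n$, as observed there.

3. Reference [2] locates the transition by the peak of $\alpha(W)=d\ln(NP_2)/d\ln W$. The area under this curve beyond a point $W_1$ in the range of Eq. (2) obeys
$$\int_{W_1}^\infty\alpha\,d\ln W=-\ln P_2(W_1)\le\frac{C_0nm}{W_1}+O(1).$$
The total area is close to $\ln N$. Almost all of it therefore lies at $W=O(m)$, whereas the RRG-like approximation places it at $W\simeq W_c$.

### B. Gaussian fields: absence of the jump

For smoothly distributed fields, the small number of random energies excludes Eq. (1) with no assumption. The argument is a large-deviation form of the change of measure of Chayes *et al.* [12], which was applied to many-body localization in Ref. [13].

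**Theorem 2.** *Let the fields in Eq. (3) or (4) be independent centered Gaussians of variance $W^2$. If $\rho=(W'/W)^2<2$, then, for every $n$,*

$$P_2(W)\ge[\rho(2-\rho)]^{n/2}\,P_2(W')^2.\tag{18}$$

*Proof.* Let $f\in[0,1]$ be the IPR of a sample, averaged over the chosen eigenstates. Let $r$ be the ratio of the field densities at $W'$ and at $W$. A Gaussian integral gives $\langle r^2\rangle_W=[\rho(2-\rho)]^{-n/2}$. By the Cauchy–Schwarz inequality and $f^2\le f$,

$$P_2(W')^2=\langle fr\rangle_W^2\le\langle f\rangle_W\langle r^2\rangle_W.\qquad∎$$

For $W'=1.2\,W$, Eq. (18) gives $D_2(W)\le2D_2(W')+0.16$ at large $n$. No sequence $W_c(n)$ can therefore satisfy Eq. (1).

This argument does not cover the box distribution, whose support grows with $W$. Theorem 1 does cover it, and its cost $e^{-o(n)}$ affects the whole pre-critical regime rather than only the vicinity of the transition.

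## VI. SUMMARY AND OUTLOOK

We have proved that spin and fermionic quantum dots with $C_0m\le W\le mn$ contain resonance-free samples of weight at least $\frac12\exp(-C_0nm/W)$. After a unitary transformation close to the identity, their Anderson parameter is at most $1/n$, up to logarithms. If the usual localization criterion applies to them, the averaged IPR exceeds the RRG-like prediction exponentially throughout the pre-critical regime. For Gaussian fields, we have proved that the averaged fractal dimension cannot have the RRG jump.

Several questions remain.

- A proof of localization in the ensemble $Q$ would make Eq. (2) unconditional. The method of Ref. [8] does not apply directly, because here every energy denominator depends on all $n$ occupations.

- We have only a lower bound on $P_2$, and it concerns the disorder average. We have not determined the transition point of typical samples, which may remain ergodic where $D_2\to0$.

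- The ensemble $Q$ is easy to sample. Comparing $\ln P_2$ with the disorder average of the logarithm of the IPR would test how much of the finite-size discrepancy in Ref. [2] is due to rare samples. We have performed no simulations.

## REFERENCES

[1] B. L. Altshuler, Y. Gefen, A. Kamenev, and L. S. Levitov, Phys. Rev. Lett. **78**, 2803 (1997).

[2] J.-N. Herre, J. F. Karcher, K. S. Tikhonov, and A. D. Mirlin, arXiv:2302.06581.

[3] I. V. Gornyi, A. D. Mirlin, D. G. Polyakov, and A. L. Burin, Ann. Phys. (Berlin) **529**, 1600360 (2017).

[4] T. Scoquart, I. V. Gornyi, and A. D. Mirlin, arXiv:2402.10123.

[5] T. Scoquart, I. V. Gornyi, and A. D. Mirlin, arXiv:2502.16219.

[6] I. V. Gornyi, A. D. Mirlin, and D. G. Polyakov, Phys. Rev. B **93**, 125419 (2016).

[7] A. L. Burin, arXiv:1610.00811; see also arXiv:2505.20159.

[8] W. De Roeck, L. Giacomin, F. Huveneers, and O. Prośniak, arXiv:2408.04338.

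[9] A. Scardicchio and S. L. Sondhi, arXiv:2609.13834.

[10] R. Abou-Chacra, D. J. Thouless, and P. W. Anderson, J. Phys. C **6**, 1734 (1973).

[11] D. Abanin, W. De Roeck, W. W. Ho, and F. Huveneers, Commun. Math. Phys. **354**, 809 (2017).

[12] J. T. Chayes, L. Chayes, D. S. Fisher, and T. Spencer, Phys. Rev. Lett. **57**, 2999 (1986).

[13] A. Chandran, C. R. Laumann, and V. Oganesyan, arXiv:1509.04285.
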